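\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}

\title{Induced rational exponents near two\\ with optimal dependence on the biclique size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex^*(n,H,s)$ be the largest size of a $K_{s,s}$-free graph on $n$ vertices with no induced copy of $H$. Jiang and Longbrake realised the exponents $r=2-a/b$ with $b\ge\max\{a,(a-1)^2\}$ in the form $\ex^*(n,H,s)=\Theta_s(n^r)$, for all large $s$.

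We treat every rational $r\in[5/3,2)$ and also determine the dependence on $s$. For each such $r$ there is a connected bipartite graph $H$ with $\ex^*(n,H,s)=\Theta(s^{2-r}n^r)$ whenever $s\ge r/(2-r)$ and $n$ is large in terms of $r$ and $s$. The implied constants depend only on $r$.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,H)$ is the largest size of an $n$-vertex graph with no subgraph isomorphic to $H$. Erd\H{o}s and Simonovits conjectured that for each rational $r\in[1,2]$ some graph $H$ has $\ex(n,H)=\Theta(n^r)$. Bukh and Conlon \cite{BC} proved the version for finite families, and Conlon and Janzer \cite{CJ} settled the case $r=2-a/b$ with $b\ge\max\{a,(a-1)^2\}$. The full conjecture was proved in 2026 by the model GPT-6 Astra; see \cite{AB} and the exposition \cite{Cetal}. Liu and Dai \cite{LD} then showed that for $r\in[5/3,2)$ one can take $H$ to be a power of a rooted tree.

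Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} studied the \emph{induced Tur\'an number} $\ex^*(n,H,s)$, the largest size of an $n$-vertex graph with no $K_{s,s}$ as a subgraph and no induced copy of $H$. They conjectured that $\ex^*(n,H,s)\le C_H(s)\,\ex(n,H)$ for connected bipartite $H$. Dong, Gao, Li and Liu proposed the corresponding problem on exponents, and proved it for finite families.

\begin{conjecture}[\cite{DGLL}]\label{conj}
Each rational $r\in(1,2)$ has a bipartite graph $H$ with $\ex^*(n,H,s)=\Theta_s(n^r)$ for all large $s$.
\end{conjecture}

Our starting point is the following theorem of Jiang and Longbrake.

\begin{theorem}[\cite{JL}]\label{thm:JL}
Conjecture \ref{conj} holds for $r=2-a/b$ whenever $b\ge\max\{a,(a-1)^2\}$.
\end{theorem}

The upper bounds in \cite{JL} have constants at least exponential in $s$. On the other side, replacing the vertices of an extremal graph by cliques gives a lower bound of order $s^{2-r}n^r$ \cite{DGLL}. We show that, for suitable $H$, this lower bound is the truth on a whole interval of exponents.

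\begin{theorem}[Main theorem]\label{thm:main}
For every rational $r\in[5/3,2)$ there are a connected bipartite graph $H$ and constants $c,C>0$ such that, for every integer $s\ge r/(2-r)$ and all $n\ge n_0(r,s)$,
\[
c\,s^{2-r}n^r\le \ex^*(n,H,s)\le C\,s^{2-r}n^r .
\]
\end{theorem}

The interval $[5/3,2)$ contains all but nine of the exponents in $(1,2)$ given by Theorem \ref{thm:JL}. Our graphs have $\ex(n,H)=\Theta(n^r)$. So they satisfy the conjecture of \cite{HMST}, and for large $n$ the best factor $C_H(s)$ has order $s^{2-r}$.

Some hypothesis on $s$ is needed. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, the lower bound fails if $s<1/(2-r)$, so our threshold is within a factor two of the best possible. Some hypothesis on $n$ is needed too. The complements of Alon's triangle-free graphs \cite{Alon} have $\Omega(n^2)$ edges, no independent triple, and no $K_{s,s}$ for some $s=O(n^{2/3})$. We do not obtain an explicit $n_0$, and we do not know whether Theorem \ref{thm:main} extends to all rationals in $(1,5/3)$.

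\section{Two upper bounds and deduction of the main theorem}

Throughout, $\rho=1/(2-r)=b/a\ge3$ in lowest terms, and $\theta=r-1=1-1/\rho$. Put $\lambda_0=1$. For $1\le i\le a$ let $\lambda_i$ be the fractional part of $i\rho$, and define the integer $j_i$ by
\begin{equation}\label{eq:j}
\rho-j_i=(1-\lambda_{i-1})+\lambda_i .
\end{equation}
Let $T$ be the tree consisting of a path on $a$ vertices, the \emph{spine}, with $j_i$ leaves attached to its $i$th vertex. It is a caterpillar of the kind used in \cite{BC}. The leaves form the set $R$ of \emph{roots}, and $e(T)=b$ and $|R|=b+1-a$. The \emph{power} $T^\ell$ consists of $\ell$ copies of $T$ that share their roots and are otherwise disjoint.

If $a=1$, then $T^\ell=K_{\rho,\ell}$. If $a\ge2$, then $\lambda_i\in[1/a,1-1/a]$ for $0<i<a$, and $2\le j_i\le\rho-1/a$ for all $i$. Since $\lambda_{a-i}=1-\lambda_i$, reversing the spine is a symmetry of $T$. Thus every statement about $T$ has a \emph{mirror image}.

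\begin{proposition}\label{prop:lower}
There are $\ell\ge2$ and $c>0$, depending only on $r$, such that $\ex^*(n,T^\ell,s)\ge cs^{2-r}n^r$ for all $s\ge2\rho-1$ and all $n$ large in terms of $r$ and $s$.
\end{proposition}

\begin{theorem}\label{thm:cat}
Let $\rho>3$ be a rational that is not an integer, and let $\ell\ge2$. There is $C=C(\rho,\ell)$ such that $\ex^*(n,T^\ell,s)\le Cs^{1/\rho}n^{2-1/\rho}$ for every $s\ge2$ and all sufficiently large $n$.
\end{theorem}

\begin{theorem}\label{thm:star}
Let $k\ge3$ and $\ell\ge2$. There is $C=C(k,\ell)$ such that $\ex^*(n,K_{k,\ell},s)\le Cs^{1/k}n^{2-1/k}$ for every $s\ge2$ and all sufficiently large $n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $H=T^\ell$ with $\ell$ from Proposition \ref{prop:lower}, and note that $2\rho-1=r/(2-r)$. The upper bound is Theorem \ref{thm:cat} if $a\ge2$ and Theorem \ref{thm:star} if $a=1$.
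\end{proof}

The main work is Theorem \ref{thm:cat}. In Section \ref{sec:embed} we show that if many edges are covered by non-adjacent pairs of large codegree, then using such pairs as roots produces an induced $T^\ell$. The idea of paying for a branch of the tree by sampling sibling leaves jointly is adapted from Liu and Dai \cite{LD}. In Section \ref{sec:cat} we show that otherwise, after discarding a few copies of $T$, each choice of roots supports only $O(s^a)$ copies. Ramsey's theorem would give a much larger bound here. We replace it by degeneracy orderings in the style of Kleitman and Winston \cite{KW}.

\section{Notation, regularization and pointwise entropy}

We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $N^*(S)$ for the common neighborhood of a set or tuple $S$. The \emph{atoms} of a measure are the masses of single points. In the upper bounds we fix $H=T^\ell$ and $s$, and call a graph \emph{admissible} if it has no $K_{s,s}$ and no induced $H$. From now on $O(\cdot)$ and $o(\cdot)$ may depend on $s$, but constants named $C,C_1,C_2,\dots$ depend only on $H$.

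A graph is \emph{$K$-almost-regular} if its maximum degree is at most $K$ times its minimum degree.

\begin{lemma}[\cite{DGLL}]\label{lem:reg}
Fix $0<\alpha<1$ and $c>0$, and let $K=2^{4/\alpha+2}$. Every $n$-vertex graph with at least $cn^{1+\alpha}$ edges has a $K$-almost-regular induced subgraph with $m$ vertices and at least $(c/4)m^{1+\alpha}$ edges, where $m\to\infty$ as $n\to\infty$.
\end{lemma}

A \emph{host sequence} is a sequence of admissible $K$-almost-regular graphs $G$, with $K$ fixed, whose orders $n$ tend to infinity and whose minimum degrees satisfy $d\ge n^\theta$. Put
\[
q=n/d,\qquad B=\lceil\log n\rceil .
\]
Then $\log_qn\ge\rho$, and $\log_qn=O(1)$ by \cite{KST}. In particular $B=q^{o(1)}$. An event holds \emph{whp} if its probability tends to one along the sequence.

For random variables with finitely many values, let $h(X\mid Z)$ be the \emph{random variable} that equals $-\log_q\Prb(X=x\mid Z=z)$ when $(X,Z)=(x,z)$. No expectation is taken. Put $I(X;Y\mid Z)=h(X\mid Z)-h(X\mid Y,Z)$. The chain rule for $h$, and the symmetry of $I$ in $X$ and $Y$, hold exactly.

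We write $U\lesssim V$ \emph{on $E$} if $\Prb(E\cap\{U>V+\delta\})\to0$ for every fixed $\delta>0$. We omit $E$ when it is the whole space, and write $U\approx V$ if $U\lesssim V\lesssim U$. For any conditional distribution $Q$, the ratio of $Q(X\mid Z)$ to the true conditional probability of the observed value has mean at most one. Markov's inequality gives the first two facts below, and the third follows from the first.
\begin{itemize}
\item[(E1)] $h(X\mid Y,Z)\lesssim h(X\mid Z)$.
\item[(E2)] If $S$ is a set determined by $Z$, then $h(X\mid Z)\lesssim\log_q|S|$ on $\{X\in S\}$.
\item[(E3)] If $X$ and $Z$ are independent given $V$, then $I(V;X\mid Z)\lesssim I(V;X)$.
\end{itemize}

A random vertex $v$ is \emph{stationary} if its law is proportional to degree. A vertex $c$ is a \emph{fresh neighbor of $v$ over $Z$} if it is uniform in $N(v)$ given $(v,Z)$. For stationary $v$ the pair $(v,c)$ is then a uniform oriented edge, and
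\[
h(v)\approx\log_qn,\qquad I(v;c)\approx1,\qquad I(v;c\mid Z)\lesssim1 .
\]

\section{Preliminary lemmas and proof of Proposition \ref{prop:lower}}

\begin{lemma}\label{lem:sparse}
For each $\delta>0$ there is $\beta=\beta(s,\delta)\in(0,1)$ with the following property. Two independent random vertices of a $K_{s,s}$-free graph, each with atoms at most $\beta$, are equal or adjacent with probability at most $\delta$.
\end{lemma}
\begin{proof}
Take $m$ independent samples of each vertex. They are all distinct with probability at least $1-2m^2\beta$, and then only $O(m^{2-1/s})$ of the $m^2$ cross pairs are adjacent, by \cite{KST}. So the probability in question is at most $2m^2\beta+O(m^{-1/s})$. Choose $m$ and then $\beta$.
\end{proof}

The next standard fact is a form of \cite[Lemma 4.2]{JL}.

\begin{lemma}\label{lem:dense}
Let $0<c\le1$ and let $W$ be a set of at least $s(2/c)^s$ vertices in a $K_{s,s}$-free graph. Then fewer than $2s/c$ vertices have at least $c|W|$ neighbors in $W$.
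\end{lemma}
\begin{proof}
Among $t\ge2s/c$ such vertices, convexity gives $s$ with at least $|W|\binom{ct}{s}/\binom ts\ge(c/2)^s|W|\ge s$ common neighbors.
\end{proof}

\begin{lemma}\label{lem:spread}
In a host sequence, consider a random homomorphic copy of $T$ with spine $v_1,\dots,v_a$ and root tuple $\xi$. Fix $\delta>0$. Suppose that on an event $E$ the copy is induced, except with probability $o(1)$, and $h(v_i\mid\xi)\gtrsim\delta$ for all $i$. Then $\Prb(E)\to0$.
\end{lemma}
\begin{proof}
Let $E'$ be the event that the copy is induced and $h(v_i\mid\xi)\ge\delta/2$ for all $i$. If the claim fails, then along a subsequence some value of $\xi$ gives $E'$ conditional probability bounded away from zero. Conditioned on this value and on $E'$, each $v_i$ has atoms $O(q^{-\delta/2})$. By Lemma \ref{lem:sparse}, whp $\ell$ independent samples of the spine are disjoint and have no edges between them. This gives an induced $H$.
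\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We add a deletion step to the construction of Bukh and Conlon \cite{BC}. By \eqref{eq:j}, the number of edges of $T$ meeting the spine interval $[t,i]$ is
\[
\rho(i-t+1)+(\lambda_{t-1}-\mathbf 1_{t=1})+(\mathbf 1_{i<a}-\lambda_i)\ge\rho(i-t+1).
\]
So each set $S$ of spine vertices meets at least $\rho|S|$ edges. Adding copies one at a time, we see that a union of copies of $T$ with common roots and $v$ other vertices has at least $\rho v$ edges.

Let $Q$ be a large prime, $N=Q^b$, $p=Q^{-a}=N^{-1/\rho}$ and $t=b|R|$. Choose $a$ independent uniform polynomials over $\mathbb F_Q$ in $2b$ variables, of degree at most $bt$. Take two copies of $\mathbb F_Q^b$, and join $x$ in the first to $y$ in the second if all the polynomials vanish at $(x,y)$. By interpolation, any $bt$ pairs are edges independently with probability $p$. Hence the number $Y_\xi$ of copies of $T$ with given roots $\xi$ has $\E Y_\xi^t=O(1)$.

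We use the following consequence of the Lang--Weil bound from \cite{BC}. If $W,D$ are affine varieties defined over $\mathbb F_Q$ by boundedly many polynomials of bounded degree in boundedly many variables, and $Q$ is large, then $|W(\mathbb F_Q)\setminus D(\mathbb F_Q)|$ is bounded or at least $Q/2$. Let $W$ be given by the edge equations and $D$ by coincidences between vertices. We obtain $\ell=\ell(r)\ge2$ such that always $Y_\xi<\ell$ or $Y_\xi\ge Q/2$. The expected number of $\xi$ with $Y_\xi\ge\ell$ is therefore $O(N^{|R|}Q^{-t})=O(1)$.

Let $s_0=\lceil2\rho-1\rceil$, and note that $s_0^2\le bt$. Keep each edge with probability $1/2$. The expected number of edges is $N^2p/2$, and that of copies of $K_{s_0,s_0}$ is at most $N^{2s_0}(p/2)^{s_0^2}\le N^2p/16$. Delete an edge from each such copy, and a vertex from each $\xi$ with $Y_\xi\ge\ell$. By Bertrand's postulate we get, for all large $m$, an $m$-vertex graph with $\Omega_r(m^r)$ edges and no copy of $T^\ell$ or $K_{s_0,s_0}$.

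As in \cite{DGLL}, replace each vertex by a clique of order $f=\max\{1,\lfloor s/(2s_0)\rfloor\}$ and each edge by a complete bipartite graph. No two vertices of $T^\ell$ have the same closed neighborhood, so an induced $T^\ell$ would project to a copy in the original graph. If $f>1$, each side of a $K_{s,s}$ would meet at least $2s_0$ cliques, giving a $K_{s_0,s_0}$ in the original graph. With $m=\lfloor n/f\rfloor$ there are $\Omega_r(f^2m^r)=\Omega_r(s^{2-r}n^r)$ edges.
\end{proof}

\section{Embedding lemmas}\label{sec:embed}

In this section and the next, $\rho>3$, $a\ge2$, and we work in a host sequence. Fix $0<\ve\le1/(3a)$ with $1/\ve$ an integer.

For each $g\in\{\ve,2\ve,\dots,1\}$ and each vertex $v$ we build a set $P_g(v)$, starting from the empty set. Call $c\in N(v)$ covered if it has at least $B$ neighbors in the current set. While some $w\notin N[v]\cup P_g(v)$ is adjacent to at least $dq^{g-1}$ uncovered vertices of $N(v)$, add $w$. Each $c$ is counted in at most $B$ steps, so
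\begin{equation}\label{eq:P}
|P_g(v)|\le KBq^{1-g}.
\end{equation}
The oriented edge $(v,c)$ is \emph{$g$-covered} if $c$ is covered when the process ends. The \emph{gain} $\gamma(c)$ is the largest $g$ such that $(v,c)$ is $g$-covered for at least $d/B$ neighbors $v$ of $c$. If there is no such $g$, put $\gamma(c)=0$.

\begin{lemma}\label{lem:cut}
If $v$ is stationary and $c$ is a fresh neighbor of $v$ over $Z$, then
\[
I(v;c\mid Z)\gtrsim\min\{h(v\mid Z),\,1-\gamma(c)-\ve\}.
\]
\end{lemma}
\begin{proof}
On $\{\gamma(c)=1\}$ this is (E1). Otherwise, since $v$ is uniform in $N(c)$ given $c$, whp the edge $(v,c)$ is not $(\gamma(c)+\ve)$-covered. Fix $g$ and $t\in[0,1-g]$, and let $E$ be the event that $(v,c)$ is not $g$-covered and $h(v\mid Z)\ge t$. It suffices to prove $I(v;c\mid Z)\gtrsim t$ on $E$, since we can let $t$ range over arbitrarily fine finite nets.

Let $\pi$ be the law of $v$ given $Z$, put $\tau=q^{-t}$, and let $\pi'$ be the restriction of $\pi$ to vertices of mass at most $\tau$. Call $u\in N(c)$ \emph{good} if $\pi(u)\le\tau$ and $\pi'(N(c)\setminus N[u])\le2B\tau$. On $E$, the set $P_g(v)$ contributes at most $B\tau$ to $\pi'(N(c)\setminus N[v])$. By the stopping rule for $P_g(v)$,
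\[
\E\bigl[\mathbf 1_E\cdot\pi\bigl(N(c)\setminus(N[v]\cup P_g(v))\bigr)\bigm|v,Z\bigr]\le q^{g-1}\le\tau .
\]
So the probability that $E$ holds and $v$ is not good is at most $1/B$.

Given $(Z,c)$, let $m$ be the $\pi$-mass of the good vertices. If $m\ge\tau/\beta(s,1/2)$, then by Lemma \ref{lem:sparse} some good $u$ has good vertices of mass at least $m/2$ outside $N[u]$, so $m\le4B\tau$. In any case $m=O(B\tau)$. The conditional probability that $v$ is good is at most $Km/\pi(N(c))$. Hence the probability that $E$ holds and $\pi(N(c))>B^2\tau$ is $O(1/B)$. Finally, $I(v;c\mid Z)\ge-\log_q(K\pi(N(c)))$.
\end{proof}

Let $v_1,\dots,v_a$ be a stationary random walk. Given the walk, choose random \emph{labels} $\xi_1,\dots,\xi_a$ independently, where the law of $\xi_i$ depends only on $v_i$. Write $\xi$ for the tuple of all labels, and $\xi_{\le i}$, $\xi_{>i}$ and so on for its parts. The label $\xi_i$ is \emph{plain} if it consists of $j_i$ independent uniform neighbors of $v_i$. The \emph{surplus} at $i$ is
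\[
\sigma_i=(\log_qn-\rho)+j_i-I(v_i;\xi_i).
\]
A plain label has $\sigma_i\gtrsim0$. The next lemma shows that a surplus at one position spreads along the spine.

\begin{lemma}\label{lem:pass}
Suppose that $\sigma_i\gtrsim(j_i-1)\gamma(v_i)$ for all $i$, and that $\sigma_{i_0}\gtrsim\ve$ on an event $E$ for some fixed $i_0$. Then $h(v_i\mid\xi)\gtrsim\ve$ on $E$ for all $i$.
\end{lemma}
\begin{proof}
We work on $E$. Put $\gamma_i=\gamma(v_i)$, $\kappa_i=1-\lambda_{i-1}$, and
\[
e_i=I(v_i;\xi_{<i})-\kappa_i,\qquad e_i'=I(v_i;\xi_{>i})-\lambda_i .
\]
Thus $e_1=e_a'=0$. The variables $\xi_{<i},\xi_i,\xi_{>i}$ are independent given $v_i$, so (E3) and \eqref{eq:j} give
\begin{equation}\label{eq:post}
h(v_i\mid\xi_{\le i})\gtrsim\lambda_i+\sigma_i-e_i,\qquad h(v_i\mid\xi)\gtrsim\sigma_i-e_i-e_i'.
\end{equation}
By the Markov property, $I(v_{i+1};\xi_{\le i})\approx1-I(v_i;v_{i+1}\mid\xi_{\le i})$. Lemma \ref{lem:cut} now gives
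\[
e_{i+1}\lesssim\max\{\gamma_{i+1}+\ve-\kappa_{i+1},\ e_i-\sigma_i\}.
\]
We have $\sigma_{i+1}\gtrsim\gamma_{i+1}$ and $\kappa_{i+1}\ge3\ve$. By induction, $e_i-\sigma_i\lesssim-\ve\mathbf 1_{i\ge i_0}$. Substituting this back, and taking mirror images, we get
\[
e_i\lesssim\max\{\gamma_i+\ve-\kappa_i,\ -\ve\mathbf 1_{i>i_0}\},\qquad
e_i'\lesssim\max\{\gamma_i+\ve-\lambda_i,\ -\ve\mathbf 1_{i<i_0}\},
\]
where the first term is omitted for $e_1$ and for $e'_a$. Insert these bounds in \eqref{eq:post}.

If both maxima are attained by their second terms, we get $\sigma_i+\ve\mathbf 1_{i\ne i_0}\gtrsim\ve$. If exactly one is, we get at least $\sigma_i-\gamma_i-\ve+1/a\gtrsim\ve$. In the remaining case,
\[
h(v_i\mid\xi)\gtrsim(j_i-3)\gamma_i+\rho-j_i-2\ve\ge\rho-\max\{j_i,3\}-2\ve\ge1/a-2\ve\ge\ve ,
\]
using $j_i\ge2$, $\gamma_i\le1$ and $\rho>3$.
\end{proof}

\begin{proposition}\label{prop:nogain}
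In every host sequence $\log_qn\to\rho$, and a stationary vertex has gain zero whp.
\end{proposition}
\begin{proof}
If $\gamma(v_i)=0$, let $\xi_i$ be plain. If $\gamma(v_i)=g>0$, let $\xi_i=(w_1,\dots,w_{j_i})$, where $w_1$ is uniform among the vertices $w$ for which $(w,v_i)$ is $g$-covered, and the other entries are independent and uniform in $P_g(w_1)\cap N(v_i)$. By \eqref{eq:P}, this label lies in a fixed set of size $n(KBq^{1-g})^{j_i-1}$. Also $h(\xi_i\mid v_i)\ge\log_q(d/B)$. By (E2), in all cases
\[
\sigma_i\gtrsim(\log_qn-\rho)+(j_i-1)\gamma(v_i).
\]

The walk and labels form a homomorphic copy of $T$, and we claim it is induced whp. Take two non-adjacent vertices of $T$. Unless they are in the same non-plain label, their images are independent given a spine vertex strictly between them, and have conditional atoms $O(1/B)$. In a non-plain label, the entries after $w_1$ avoid $N[w_1]$, and given $(v_i,w_1)$ they are independent with atoms at most $1/B$. Lemma \ref{lem:sparse} proves the claim.

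Let $E$ be the event that $\gamma(v_1)>0$ or $\log_qn\ge\rho+\ve$. Lemma \ref{lem:pass} with $i_0=1$ and Lemma \ref{lem:spread} give $\Prb(E)\to0$. As $\ve$ can be arbitrarily small, both statements follow.
\end{proof}

\begin{corollary}\label{cor:her}
For each fixed $\delta>0$, admissible graphs on $m$ vertices have $O(m^{r+\delta})$ edges. In a host sequence the following hold.
\begin{itemize}
\item[(a)] There is $\omega=q^{o(1)}$ such that, for every nonempty vertex set $W$, the graph $G[W]$ is $\omega|W|^\theta$-degenerate, and fewer than $|W|$ vertices have more than $\omega|W|^\theta$ neighbors in $W$.
\item[(b)] For random vertices $v,z$ and any random variable $Z$, on the event $vz\in E(G)$ we have
\[
\min\{h(v\mid z,Z),\,h(z\mid v,Z)\}\lesssim\theta\,h(v\mid Z).
\]
\end{itemize}
\end{corollary}
\begin{proof}
If the first statement failed for a small $\delta$, Lemma \ref{lem:reg} would give a host sequence with $d=\Omega(n^{\theta+\delta})$, contradicting Proposition \ref{prop:nogain}. Hence $\omega=8\max_We(G[W])/|W|^r$ is $q^{o(1)}$. This gives the degeneracy bound. If $|W|$ vertices had more than $\omega|W|^\theta$ neighbors in $W$, then together with $W$ they would span more than $\omega(2|W|)^r/8$ edges. This proves (a).

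For (b), by using finite nets it suffices to bound the minimum by $\theta t$ on the event $h(v\mid Z)\le t$, for fixed $t$. On this event $v$ lies in a set $W$ determined by $Z$ with $|W|\le q^t$. Let $W^+$ be the set of vertices with more than $\omega|W|^\theta$ neighbors in $W$. If $z\notin W^+$, then $h(v\mid z,Z)\lesssim\theta t$ by (E2). Otherwise one of $v,z$ is among the at most $\omega(2|W|)^\theta$ later neighbors of the other in a degeneracy ordering of $W\cup W^+$, and (E2) applies again.
\end{proof}

In the last lemma of this section it matters that the threshold is $s$ and that the exponent does not depend on $s$.

\begin{lemma}\label{lem:trace}
There is $D=D(H)$ such that, for every nonempty vertex set $W$ in an admissible graph, only $O(|W|^D)$ vertices have at least $s$ neighbors in $W$.
\end{lemma}
\begin{proof}
Let $k=|V(H)|$ and $\theta'=(1+\theta)/2$. Admissible graphs on $m$ vertices are $O(m^{\theta'})$-degenerate. Put $D_0=0$ and $D_t=(1+D_{t-1})/(1-\theta')$. We claim that such a graph has $O_y((m+1)^{D_t})$ vertex sets of size at most $y$ and independence number at most $t$. Indeed, a nonempty such set consists of its first vertex $w$ in a degeneracy ordering, some later neighbors of $w$, and a set of non-neighbors of $w$ with independence number at most $t-1$. The claim follows by induction on $y$, since $1+\theta'D_t+D_{t-1}=D_t$. There is no $K_{2s}$, so by Ramsey's theorem sets with independence number less than $k$ have bounded size. Hence $W$ has $O(|W|^{D_{k-1}})$ such subsets.

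For each independent $k$-set $A\subseteq W$, some $A'\subseteq A$ equals $N(x)\cap A$ for only $O(1)$ vertices $x$. Otherwise we could place one side of $H$ in $A$ and choose each vertex of the other side at random among the vertices outside $A$ with the required neighborhood in $A$. By Lemma \ref{lem:sparse} this would give an induced $H$. Discard these $O(1)$ vertices for every $A$, which is $O(|W|^k)$ vertices in all.

The sets $N(x)\cap W$ of the remaining vertices $x$ shatter no independent $k$-set. By Pajor's lemma \cite{Pajor}, a set family has at most as many members as it has shattered sets. So there are $O(|W|^{D_{k-1}})$ distinct sets $N(x)\cap W$. Each one of size at least $s$ comes from fewer than $s$ vertices $x$.
\end{proof}

\section{Proof of Theorem \ref{thm:cat}}\label{sec:cat}

Fix a host sequence with $K=2^{4/\theta+2}$. We will show that eventually
\begin{equation}\label{eq:goal}
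d\le C_1s^{1/\rho}n^\theta
\end{equation}
for some $C_1\ge1$. This proves the theorem with $C=4KC_1$. Indeed, arbitrarily large counterexamples would give, by Lemma \ref{lem:reg}, a host sequence with $d\ge2C_1s^{1/\rho}n^\theta$.

By Proposition \ref{prop:nogain}, $n=q^{\rho+o(1)}$. Combine that proposition with Lemma \ref{lem:cut}, for arbitrarily small $\ve$. If $v$ is stationary and $c$ is a fresh neighbor over $Z$, we get $I(v;c\mid Z)\approx\min\{h(v\mid Z),1\}$. Equivalently,
\begin{equation}\label{eq:step}
h(v\mid c,Z)\approx\max\{h(v\mid Z)-1,0\},\qquad h(c\mid Z)\approx\rho-1+\min\{h(v\mid Z),1\}.
\end{equation}
From now on $\ve=1/(3a)$ and all labels are plain. The resulting random copy of $T$ is induced whp, as in Proposition \ref{prop:nogain}. Let $Z_i=(\xi_{<i},\xi_{>i})$.

\begin{lemma}\label{lem:dims}
For all $i$ and all $t\ne i$ in $\{1,\dots,a\}$:
\begin{itemize}
\item[(a)] $h(v_i\mid\xi_{\le i})\approx\lambda_i$ and $h(\xi)\approx\rho|R|$;
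\item[(b)] $h(v_i\mid\xi_{\le t})\approx\rho$ if $t\le i-2$;
\item[(c)] $h(v_t\mid v_i,Z_i)\approx0$ and $h(v_i\mid Z_i)\approx j_i$;
\item[(d)] $h(v_t\mid Z_i)\gtrsim\ve$, and $h(v_{i-1}\mid Z_i)\gtrsim\lambda_{i-1}$ if $i>1$.
\end{itemize}
\end{lemma}
\begin{proof}
Expose $v_1,\xi_1,v_2,\xi_2,\dots$ and apply \eqref{eq:step}. Inductively $h(v_i\mid\xi_{<i})\approx\rho-1+\lambda_{i-1}=j_i+\lambda_i$. Each entry of $\xi_i$ lowers this by one, and has pointwise entropy $\approx\rho$ given the earlier roots. This proves (a). Since $h(v_{t+1}\mid\xi_{\le t})\gtrsim1$, further steps of the walk give (b).

By (a) and \eqref{eq:step}, $h(v_t\mid v_{t+1},\xi_{\le t})\approx0$ for $t<a$. This, its mirror image and the chain rule give the first part of (c). As $\lambda_a=0$, they also give $h(v_i\mid\xi)\approx0$. By (a) and (E2), $h(\xi_i\mid Z_i)\approx\rho j_i$. Hence
\[
h(v_i\mid Z_i)\approx I(v_i;\xi_i\mid Z_i)\approx\rho j_i-(\rho-1)j_i=j_i .
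\]

For the first part of (d), replace $\xi_i$ by a constant label and apply Lemma \ref{lem:pass}. The surplus at $i$ is then at least $j_i$, and all gains are zero whp. For the second part, the mirror image of (b) gives $I(v_{i-1};\xi_{>i})\approx0$. Now use (E3) and (a).
\end{proof}

By (a), for each $t<a$ we may choose a set $A_t\subseteq N^*(\xi_t)$, determined by $\xi_{\le t}$, such that $|A_t|\le q^{\lambda_t+o(1)}$ and $v_t\in A_t$ whp. Call distinct vertices \emph{twins} if they have at least $d/B^2$ common neighbors. By Lemma \ref{lem:dense}, each vertex has $O(B^2)$ twins. Form $G^+$ from $G$ by joining all twins. Then $G^+[W]$ is $q^{o(1)}|W|^\theta$-degenerate for every $W$. Adjacency still refers to $G$ unless we say otherwise.

\begin{lemma}\label{lem:typ}
Whp the following hold for all $t<a$, as do their mirror images.
\begin{itemize}
\item[(T1)] $v_t\in A_t$, and no $v_i$ with $i\ge t+2$ has a neighbor in $A_t$.
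\item[(T2)] $N(v_{t+1})\cap A_t\subseteq N_{G^+}[v_t]$.
\item[(T3)] $|N(v_{t+1})\cap A_t|\le q^{\theta^2\lambda_t+o(1)}$.
\end{itemize}
\end{lemma}
\begin{proof}
At most $Kd|A_t|\le q^{\rho-1/a+o(1)}$ vertices have a neighbor in $A_t$. So (T1) follows from Lemma \ref{lem:dims}(b) and (E2).

Whp $(v_t,v_{t+1})$ is not $\ve$-covered. Restricted to this event, the expected number of neighbors of $v_{t+1}$ in $A_t\setminus(N[v_t]\cup P_\ve(v_t))$ is at most $q^{\lambda_t+\ve-1+o(1)}=o(1)$. On the same event $v_{t+1}$ has fewer than $B$ neighbors in $P_\ve(v_t)$. Given $(v_t,v_{t+1})$, each of these that is not a twin of $v_t$ is adjacent to the first entry of $\xi_t$ with probability at most $B^{-2}$. Whp no such vertex lies in $A_t$, which proves (T2).

Let $Y=A_t\cap N_{G^+}[v_t]$. For fixed $\delta>0$, at most $q^{\lambda_t-\delta+o(1)}$ vertices have degree above $q^{\theta\lambda_t+\delta}$ in $G^+[A_t]$. By Lemma \ref{lem:dims}(a), whp $v_t$ is not one of them. Thus $\log_q|Y|\lesssim\theta\lambda_t$. By Corollary \ref{cor:her}(a), at most $|Y|=o(d)$ vertices have more than $\omega|Y|^\theta$ neighbors in $Y$. Whp the fresh neighbor $v_{t+1}$ avoids them, and then (T2) gives (T3).
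\end{proof}

Call a copy of $T$ \emph{typical} if it is induced, satisfies (T1)--(T3) and their mirror images, and has $h(v_i\mid Z_i)\le j_i+o(1)$ for all $i$. Here the $o(1)$ terms are fixed functions of $n$, chosen so that the random copy is typical whp. Let $X_i=X_i(Z_i)$ be the set of $i$th spine vertices of the typical copies with the given value of $Z_i$. Then $|X_i|\le q^{j_i+o(1)}$.

Put $\eta=1/(2b)$. Since $\theta>2/3$ and $b>3a$,
\begin{equation}\label{eq:eta}
\eta<\theta\ve,\qquad \eta<\theta(1-\theta)/a,\qquad \eta<1-j_i/\rho\quad\text{for all }i.
\end{equation}
The \emph{core} of $X_i$ is its largest subset inducing minimum degree at least $q^{\theta j_i-\eta}$. Let $X_i'$ be the rest of $X_i$. For large $n$, the graph $G^+[X_i']$ is $2q^{\theta j_i-\eta}$-degenerate. This saves a power of $q$ over Corollary \ref{cor:her}.

\begin{lemma}\label{lem:core}
Whp $v_i\in X_i'$.
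\end{lemma}
\begin{proof}
Write $v=v_i$, $j=j_i$ and $Z=Z_i$. Let $E$ be the event that the copy is typical and $v$ is in the core. If $v$ is in the core, use new randomness to choose a uniform neighbor $z$ of $v$ in $X_i$. Otherwise put $z=v$. Let $x$ be the tuple of the last $j-1$ entries of $\xi_i$. On $E$, replacing the first entry of $\xi_i$ by $z$ gives a homomorphic copy of $T$ with roots $(z,x,Z)$. We verify the hypotheses of Lemma \ref{lem:spread}, whose proof uses the copy only on $E$. All estimates below are on $E$.

We have $h(z\mid v,Z)\ge\theta j-\eta$ and $h(z\mid Z)\lesssim j\approx h(v\mid Z)$. By the chain rule,
\begin{equation}\label{eq:low}
h(v\mid z,Z)\gtrsim\theta j-\eta .
\end{equation}
Let $u=v_t$ with $t\ne i$. By Lemma \ref{lem:dims}, $h(v\mid u,Z)\approx j-h(u\mid Z)\lesssim j-\ve$. On the other hand, $h(z\mid v,u,Z)\ge\theta j-\eta>\theta(j-\ve)$. So Corollary \ref{cor:her}(b), conditioned on $(u,Z)$, gives
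\begin{equation}\label{eq:up}
h(v\mid z,u,Z)\lesssim\theta j-\theta\,h(u\mid Z).
\end{equation}
The entries of $x$ are successive fresh neighbors of $v$ over $(z,u,Z)$. Applying \eqref{eq:step} $j-1$ times to \eqref{eq:low} and \eqref{eq:up} gives
\[
h(v\mid z,x,Z)\gtrsim1-j/\rho-\eta,\qquad h(v\mid z,x,u,Z)\lesssim\max\{1-j/\rho-\theta\ve,\,0\}.
\]
Therefore $h(u\mid z,x,Z)\ge I(u;v\mid z,x,Z)\gtrsim\min\{\theta\ve,1-j/\rho\}-\eta$. By \eqref{eq:eta}, the lower bounds for $v$ and $u$ are positive constants.

It remains to check that the new copy is induced. The vertex $z$ is the $i$th spine vertex of some typical copy with the same $Z$. So it is distinct from, and non-adjacent to, all entries of $Z$. In particular $z\ne v_t$ for $t\ne i$. By (T1) and its mirror image, applied to both copies, $z$ is not adjacent to $v_t$ when $|t-i|\ge2$. If $z$ is adjacent to $u=v_{i-1}$, then (T3) and (E2) give $h(u\mid z,Z)\lesssim\theta^2\lambda_{i-1}$. But \eqref{eq:low}, \eqref{eq:up} and Lemma \ref{lem:dims}(d) give
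\[
h(u\mid z,Z)\ge I(u;v\mid z,Z)\gtrsim\theta\lambda_{i-1}-\eta>\theta^2\lambda_{i-1}.
\]
So this has probability $o(1)$, and the same holds for $v_{i+1}$. Finally, Lemma \ref{lem:sparse}, applied given $(v,Z)$, handles $z$ and the entries of $x$. Hence $\Prb(E)\to0$.
\end{proof}

We now prove \eqref{eq:goal}. For every vertex set $W$ fix a degeneracy ordering of $G^+[W]$. The \emph{children} of $W$ are the sets of later $G^+$-neighbors in $W$ of its vertices. Given $Z_i$, the only \emph{$i$-container of level $0$} is $X_i'$, and the $i$-containers of level $t+1$ are the children of those of level $t$. A container of level $t$ has size at most $q^{\theta^tj_i+o(1)}$, and one of level $1$ has size at most $2q^{\theta j_i-\eta}$. Since $\sum_{t\ge0}\theta^t=\rho$, for fixed $k\ge2$ there are at most $q^{\rho j_i-\eta+o(1)}$ $i$-containers of level $k$.

Choose $k=k(H)\ge2$ with $D\rho^2\theta^k\le\eta/2$, where $D$ comes from Lemma \ref{lem:trace}. Call $\xi$ \emph{bad} if, for some $i$, the entries of $\xi_i$ have at least $s$ common neighbors in an $i$-container of level $k$. Given $Z_i$, Lemma \ref{lem:trace} shows that each such container accounts for at most $q^{\eta/2+o(1)}$ values of $\xi_i$. So there are at most $q^{\rho|R|-\eta/2+o(1)}$ bad tuples. By Lemma \ref{lem:dims}(a), whp $\xi$ is not bad.

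Let $\mathcal F$ be the family of typical copies for which $\xi$ is not bad and $v_i\in X_i'$ for all $i$. The random copy lies in $\mathcal F$ whp, and takes each value with probability at most $K/(nd^b)$. Thus, eventually,
\begin{equation}\label{eq:F}
|\mathcal F|\ge nd^b/(2K).
\end{equation}

\begin{lemma}\label{lem:bundle}
Each root tuple belongs to at most $2\ell(4a\ell)^{ak}s^a$ members of $\mathcal F$.
\end{lemma}
\begin{proof}
Consider the members with a given root tuple. Two of them \emph{clash at $i$} if their $i$th spine vertices are adjacent in $G^+$.

Suppose two distinct members do not clash anywhere. If their spines agreed at some position, they would agree at one position and differ at a neighboring one. Then (T2) or its mirror image would give a clash. So they differ at every position. Vertices at different positions are distinct, because they are adjacent to different roots. There is no edge between the two spines: (T1) excludes edges between positions at distance at least two, and any other edge gives a clash, directly or by (T2). As $G$ has no induced $H$, any $\ell$ members therefore include a clashing pair.

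We shrink the family in rounds. For each $i$ we maintain an $i$-container $W_i$ holding all the remaining $i$th spine vertices, starting with $W_i=X_i'$. Suppose $m\ge2\ell$ members remain. By Tur\'an's theorem at least $m^2/(4\ell)$ pairs clash, so at least $m^2/(4a\ell)$ pairs clash at some one position $i$. In each of these pairs, one $i$th vertex is a later neighbor of the other in $W_i$. Hence some child of $W_i$ contains the $i$th vertices of at least $m/(4a\ell)$ members. Keep only these members, and replace $W_i$ by that child.

If $W_i$ has now reached level $k$, then fewer than $s$ vertices occur at position $i$, since the root tuple is not bad. In that case keep only the members using the most frequent one. This loses a factor of at most $s$, and there are no further clashes at $i$.

The process ends with fewer than $2\ell$ members after at most $ak$ rounds, and the factor $s$ is lost at most once for each position.
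\end{proof}

By \eqref{eq:F} and Lemma \ref{lem:bundle}, $nd^b\le4K\ell(4a\ell)^{ak}s^an^{b+1-a}$. Taking $b$th roots gives \eqref{eq:goal}, and Theorem \ref{thm:cat} follows. \hfill$\Box$

\section{Proof of Theorem \ref{thm:star}}

Now $H=K_{k,\ell}$. The star has $j_1=\rho$, so the saving in Lemma \ref{lem:core} is not available. Instead we choose a random clique in a common neighborhood, and estimate in two ways the non-edges among the vertices that extend it.

Call a $k$-tuple \emph{free} if its entries are distinct and pairwise non-adjacent. In an admissible graph, Lemma \ref{lem:sparse} shows that any $m$ vertices contain at least $m^k/2$ free tuples once $m$ is large. So they contain at least $m^k/2-O(1)$ for every $m$. If $x$ is free, then $N^*(x)$ has independence number less than $\ell$, and so has size $O(1)$. Hence $\sum_vd(v)^k=O(n^k)$ in every admissible graph on $n$ vertices, and such graphs are $O(n^\theta)$-degenerate, where $\theta=1-1/k$. The number of $t$-cliques is therefore $O(n^{1+\theta+\dots+\theta^{t-1}})$. As there is no $K_{2s}$,
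\begin{equation}\label{eq:cliques}
\text{an admissible graph on $n$ vertices has $o(n^k)$ cliques.}
\end{equation}
Let $\bar e(U)$ be the number of ordered pairs of distinct non-adjacent vertices in $U$.

\begin{lemma}\label{lem:many}
Let $x$ be a uniform free tuple in a sufficiently large admissible graph, and let $U=N^*(x)$. Then $(\E|U|)^2\le C_2(\E\bar e(U)+s^2)$.
\end{lemma}
\begin{proof}
Let the graph have $m$ vertices, and put $p_w=d(w)/m$, $p_{ww'}=|N(w)\cap N(w')|/m$ and $\beta=\beta(s,1/2)$. Then $\E|U|\le2\sum_wp_w^k$. By Lemma \ref{lem:dense}, the vertices with $p_w>\beta$ contribute at most $\int_0^1kc^{k-1}(2s/c)\,dc\le3s$ to this sum. Let $\mu$ be the contribution of the other vertices. We may assume $\mu\ge2$.

Put $y_w=p_w^{k-1}$ if $p_w\le\beta$, and $y_w=0$ otherwise. The average of $Y_v=\sum_{w\in N(v)}y_w$ over all $v$ is $\mu$. Write $\sum'$ for a sum over ordered pairs of distinct non-adjacent vertices. Lemma \ref{lem:sparse} gives $\sum'_{w,w'\in N(v)}y_wy_{w'}\ge(Y_v^2-1)/2$. Averaging over $v$ and using H\"older's inequality,
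\[
\mu^2/4\le{\sum}'y_wy_{w'}p_{ww'}\le\mu^{2(k-1)/k}\Bigl({\sum}'p_{ww'}^k\Bigr)^{1/k}.
\]
Thus $\E\bar e(U)\ge\frac12\sum'p_{ww'}^k-O(m^{2-k})\ge4^{-k}\mu^2/2-o(1)$, because $k\ge3$.
\end{proof}

The next proof uses the local analysis of the hard-core model, as in Davies, Jenssen, Perkins and Roberts \cite{DJPR}. The empty set counts as a clique, and its common neighborhood is the whole vertex set.

\begin{lemma}\label{lem:few}
Let $M$ be a graph with independence number less than $\ell$, and let $0<z\le1$. Choose a clique $Q$ of $M$ with probability proportional to $z^{|Q|}$. Put $U=N_M^*(Q)$ and $\nu=\E|Q|$. Then
\[
z|V(M)|\le C_3(1+\nu)^{2\ell}\qquad\text{and}\qquad z^2\,\E\bar e(U)\le C_4(1+\nu)^{3/2}.
\]
\end{lemma}
\begin{proof}
Let $\Phi_S$ be the total weight of the cliques in a set $S$. By the Erd\H{o}s--Szekeres bound, any $t^\ell$ vertices contain a $t$-clique. By double counting, a set $S$ of at least $t^\ell$ vertices contains at least $(|S|/t^\ell)^t$ such cliques. Taking $t=\lfloor(z|S|/e)^{1/\ell}\rfloor$ gives
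\begin{equation}\label{eq:Phi}
\Phi_S\ge\exp\bigl((z|S|/e)^{1/\ell}-1\bigr).
\end{equation}
Put $y=z|V(M)|$. The cliques of size at most $2\nu$ carry at least half the weight, so $\Phi_{V(M)}\le2e\,y^{2\nu}$ if $y\ge1$. Comparing with \eqref{eq:Phi} gives the first bound.

Fix a vertex $w$ and condition on $Q_0=Q\cap N(w)$. Let $S=N^*(Q_0)\setminus N[w]$. Then $w\in U$ exactly when $Q=Q_0$. This has conditional probability at most $1/\Phi_S$, and in that case $U\setminus N[w]=S$. Let $\tau=(1+\nu)^{1/2}$. Splitting according to whether $z|S|\le\tau$, and using \eqref{eq:Phi}, we get
\[
z\,\E\bigl[\mathbf 1_{w\in U}|U\setminus N[w]|\bigr]\le\tau\,\Prb(w\in U)+C_5\tau^{-4\ell}.
\]
Multiply by $z$ and sum over $w$. Since $z\E|U|=\nu$, this gives $z^2\E\bar e(U)\le\tau\nu+C_5y\tau^{-4\ell}\le\tau\nu+C_3C_5$.
\end{proof}

Let $G$ be a large admissible graph on $n$ vertices. For $1/s\le z\le1$, give weight $z^{|Q|}$ to each pair $(x,Q)$ in which $x$ is free and $Q$ is a clique in $N^*(x)$. Let $\Phi(z)\ge n^k/2$ be the total weight, and let $\E_z$ denote expectation for the normalized weights. Put
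\[
U=N^*(x)\cap N^*(Q),\qquad u(z)=\E_z|U|=\Phi'(z)/\Phi(z).
\]
Then $\E_z|Q|=zu$ and $\E_z|Q|(|Q|-1)=z^2(u'+u^2)$.

Given $Q$, the tuple $x$ is a uniform free tuple of $G[N^*(Q)]$. By \eqref{eq:cliques}, the probability that this graph is too small for Lemma \ref{lem:many} is $o(1)$, uniformly in $z$. As $|U|=O(1)$, that lemma and Jensen's inequality give $u^2\le C_2(\E_z\bar e(U)+2s^2)$. Given $x$, we can apply Lemma \ref{lem:few} to $G[N^*(x)]$. Using Jensen's inequality again,
\begin{equation}\label{eq:two}
(zu)^2\le C_2C_4\bigl(\E_z(1+|Q|)^2\bigr)^{3/4}+2C_2(zs)^2 .
\end{equation}

We claim that $u(1/s)\le As$ for a large constant $A=A(H)\ge2$. Since $|Q|<2s$, we have $u(1)<2s$. If the claim fails, let $z\in(1/s,1)$ be the last point with $u(z)=As$. There $u'(z)\le0$ and $\phi=zu\ge A$, so $\E_z(1+|Q|)^2\le\phi^2+3\phi+1\le5\phi^2$. Now \eqref{eq:two} gives $\phi^2\le5C_2C_4\phi^{3/2}+2C_2\phi^2/A^2$, which is false for large $A$.

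Take $z=1/s$, so that $\E_z|Q|\le A$. By Markov's inequality and Lemma \ref{lem:few}, the tuples $x$ with $z|N^*(x)|\le C_6:=C_3(1+2A)^{2\ell}$ carry at least half the weight. Each of them carries weight at most $e^{C_6}$. Therefore
\[
2e^{C_6}n^k\ge\Phi(1/s)\ge\frac1s\sum_{x\text{ free}}|N^*(x)|\ge\frac1{2s}\sum_vd(v)^k-O(n).
\]
By convexity, $e(G)\le Cs^{1/k}n^{2-1/k}$. This proves Theorem \ref{thm:star}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AB} T. Adamczewski and T. F. Bloom, FrontierMath Erd\H{o}s, arXiv:2609.25050.

\bibitem{Alon} N. Alon, Explicit Ramsey graphs and orthonormal labelings, \emph{Electron. J. Combin.} 1 (1994), R12.

\bibitem{BC} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, \emph{J. Eur. Math. Soc.} 20 (2018), 1747--1757.

\bibitem{CJ} D. Conlon and O. Janzer, Rational exponents near two, \emph{Adv. Comb.} (2022), Paper No. 9.

\bibitem{Cetal} D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake and L. Yepremyan, A proof of the rational exponents conjecture, arXiv:2610.18713.

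\bibitem{DJPR} E. Davies, M. Jenssen, W. Perkins and B. Roberts, On the average size of independent sets in triangle-free graphs, \emph{Proc. Amer. Math. Soc.} 146 (2018), 111--124.

\bibitem{DGLL} Z. Dong, J. Gao, R. Li and H. Liu, Induced rational exponents and bipartite subgraphs in $K_{s,s}$-free graphs, arXiv:2506.09020.

\bibitem{HMST} Z. Hunter, A. Milojevi\'c, B. Sudakov and I. Tomon, K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families, \emph{J. Combin. Theory Ser. B} (2025).

\bibitem{JL} T. Jiang and S. Longbrake, Induced rational exponents near two, arXiv preprint, April 2026.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{LD} C. Liu and J. Dai, A leaf condition for the Bukh--Conlon conjecture, arXiv:2612.34985.

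\bibitem{Pajor} A. Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Travaux en Cours 16, Hermann, Paris, 1985.

\end{thebibliography}

\end{document}
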